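\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\from}{\colon}
\newcommand{\hlf}{\tfrac{1}{2}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Fixed points of Lipschitz involutions\\ beyond the constant two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It has been known since 1970 that an involution of a closed convex subset of
a Banach space has a fixed point if its Lipschitz constant is less than $2$.
We show that the constant $2$ is not optimal: the conclusion holds for all
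Lipschitz constants up to $2.005$. The proof transports the problem to
$L^1[0,1]$, where it becomes an inequality about step functions. It also
applies to maps that are only approximately involutions. For some classical
spaces we obtain much larger constants: $3$ for hyperconvex metric spaces and
for the balls of $C(K)$ and $c_0$, and $1+\sqrt{2}$ for $L^1$ spaces.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Most fixed point theorems for maps that may increase distances ask for
something in return: compactness of the domain, or some special geometry of
the norm. A theorem of Goebel and Z{\l}otkiewicz \cite{Goe70,GZ} asks for
neither. Let $C$ be a nonempty closed convex subset of any Banach space, not
necessarily bounded, and let $T \from C \to C$ be an \demph{involution},
meaning that $T^2$ is the identity. Their theorem states that if $T$ is
$k$-Lipschitz for some $k<2$, then $T$ has a fixed point.

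Here is the argument. Take $x \in C$, and let $z$ be the midpoint of $x$ and
$Tx$. Since $z$ is also the midpoint of $T(Tx)$ and $Tx$,
\begin{equation}
\label{eq:goebel}
\|Tz - z\|
\leq \hlf\|Tz - T(Tx)\| + \hlf\|Tz - Tx\|
\leq \tfrac{k}{2}\|Tx - x\|.
\end{equation}
So when $k<2$, repeatedly taking midpoints produces a sequence converging to
a fixed point.

Is $2$ the true threshold, or only the limit of this argument? Write $\gamma$
for the supremum of those $k$ such that every $k$-Lipschitz involution of a
nonempty closed convex subset of a Banach space has a fixed point. This is
the first of the constants $\gamma_n(a)$ of Goebel and Koter \cite{GKo},
namely $\gamma_2(0)$, and finding their values is a long-standing problem of
metric fixed point theory (see \cite{GKi,KK}). The estimates for higher
periods and for particular spaces have been improved repeatedly. To our
knowledge, the inequality $\gamma \geq 2$ has not been improved since 1970,
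and it has remained open whether it is an equality. Our first theorem says
that it is not.

\begin{thma}
Let $C$ be a nonempty closed convex subset of a Banach space. If
$k^2 < 1331/331$, then every $k$-Lipschitz involution of $C$ has a fixed
point. In particular, $\gamma > 2.005$.
\end{thma}

Section~\ref{sec:general} is devoted to this result. The
estimate~\eqref{eq:goebel} uses one point of the segment from $x$ to $Tx$. We
use the whole segment together with its image under $T$, which is a Lipschitz
curve running back from $Tx$ to $x$. By a universal property of $L^1[0,1]$,
the resulting loop is the image of one fixed loop in $L^1[0,1]$, made of the
constant functions and the indicator functions of the intervals $[s,1]$. On
that loop, the involution is explicit and does not depend on $T$. Each
finitely supported probability measure on it yields a fixed point iteration,
whose rate is $k^2$ times a number computed in $L^1[0,1]$
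(Proposition~\ref{propn:two-step}). Two steps of the midpoint iteration
correspond to a measure for which this number is $1/4$. We find a measure on
four points for which it is $331/1331$.

The improvement survives perturbation. If $T^2$ is only close to the
identity, in the sense of Goebel and Koter's rotative maps, then a Lipschitz
constant of $2$ still forces a fixed point
(Proposition~\ref{propn:rotative}).

Section~\ref{sec:lattices} treats spaces in which two points typically have
many metric midpoints. There we can choose a midpoint that leans towards its
own image, and the gain is far greater.

\begin{thmb}
A $k$-Lipschitz involution of $M$ has a fixed point in each of the following
cases:
\begin{enumerate}
\item[\textup{(i)}] $k<3$, and $M$ is a hyperconvex metric space, or $C(K)$
  for a compact Hausdorff space $K$, or $c_0$, or a closed ball in $C(K)$ or
  $c_0$;
\item[\textup{(ii)}] $k<1+\sqrt{2}$, and $M$ is a nonempty closed convex
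  sublattice of $L^1(\mu)$ for some measure $\mu$.
\end{enumerate}
\end{thmb}

In both cases, the best constant that we have found in the literature is $2$.

These theorems settle whether $2$ is optimal, both for Banach spaces in
general and for the classes listed. They do not identify the optimal
constants. We prove no upper bounds, and there is no reason to expect that
the number in Theorem~A is the exact value of $\gamma$.

\paragraph{Related work}
Periodic maps of higher order were studied by Kirk \cite{Kir}, and rotative
maps by Goebel and Koter \cite{GKo}. Later estimates include those of
G\'ornicki and Pupka for arbitrary Banach spaces \cite{GP}, G\'ornicki for
$p$-uniformly convex spaces \cite{Gor}, and P\'erez Garc\'ia and Fetter
Nathansky for Hilbert spaces \cite{PF}. For involutions, constants greater
than $2$ are known under hypotheses of uniform convexity \cite{Goe70}, and in
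Hilbert space the constant $\sqrt{\pi^2-3}$ suffices (see \cite{KK}). Such
hypotheses exclude the infinite-dimensional spaces $C(K)$, $c_0$ and
$L^1(\mu)$. Wi\'snicki and Wo\'sko proved that $k<2$ suffices in hyperconvex
spaces \cite[Corollary~2.12]{WW}; Theorem~B(i) strengthens their result.

Several ingredients of our proofs are standard. The use of averages of images
of points, and the descent principle of Lemma~\ref{lemma:descent}, run
through all of this literature. Proposition~\ref{propn:univ} is the classical
identification of $L^1[0,1]$ with the Lipschitz-free space over $[0,1]$ (see
\cite{GoK}). The auxiliary contractions of Section~\ref{sec:lattices} are
variants of the one used by Goebel to bound minimal displacement
\cite{Goe73}.

\paragraph{Convention}
Scalars are real. (Theorem~A for complex spaces follows by restricting
scalars.) For a self-map $T$ of a metric space, the \demph{displacement}
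$D(x)$ of a point $x$ is the distance from $x$ to $Tx$.

\section{Involutions of an arbitrary convex set}
\label{sec:general}

All of our fixed points will be found by showing that the displacement can
always be reduced by a definite factor without travelling far.

\begin{lemma}[Descent]
\label{lemma:descent}
Let $(M,d)$ be a nonempty complete metric space and $T \from M \to M$ a
continuous map. Let $0 \leq q < 1$ and $B \geq 0$. Suppose that for each
$x \in M$ there is some $y \in M$ with
\[
D(y) \leq qD(x), \qquad d(x,y) \leq BD(x).
\]
Then $T$ has a fixed point.
\end{lemma}

\begin{proof}
Starting from any $x_0$, choose $x_1, x_2, \ldots$ successively by the
hypothesis. Then $D(x_n) \leq q^nD(x_0)$ and
$d(x_n,x_{n+1}) \leq Bq^nD(x_0)$. So $(x_n)$ converges, and by continuity its
limit has displacement $0$.
\end{proof}

For $s \in [0,1]$, let $I_s \in L^1[0,1]$ be the indicator function of
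$[s,1]$. We also write $s$ for the constant function with value $s$. Thus,
$I_0 = 1$ and $I_1 = 0$. The curve $s \mapsto I_s$ is $1$-Lipschitz, and
every Lipschitz curve in a Banach space factors through it, as follows.

\begin{propn}[Universal property of $L^1{[0,1]}$]
\label{propn:univ}
Let $X$ be a Banach space and $c \from [0,1] \to X$ an $L$-Lipschitz map.
There is a unique bounded linear map $\Lambda \from L^1[0,1] \to X$ such that
\[
\Lambda(I_s) = c(s) - c(1)
\]
for all $s \in [0,1]$. Moreover, $\|\Lambda\| \leq L$.
\end{propn}

\begin{proof}
Let $0 = s_0 < \cdots < s_n = 1$, and let $f$ be the step function with value
$a_i$ on $(s_{i-1},s_i)$. The required equations force
\[
\Lambda(f) = \sum_{i=1}^n a_i\bigl(c(s_{i-1}) - c(s_i)\bigr).
\]
The right-hand side is unchanged when the partition is refined, so this
formula does define a linear map on step functions. It has the required
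values on the functions $I_s$, and
$\|\Lambda(f)\| \leq L\sum_i |a_i|(s_i - s_{i-1}) = L\|f\|_1$. The result
follows because step functions are dense.
\end{proof}

Define
\[
\Omega = \{s : s \in [0,1]\} \cup \{I_s : s \in [0,1]\} \subseteq L^1[0,1].
\]
This is a loop, made of two arcs that meet only at the functions $0$ and $1$.
It carries an involution $f \mapsto f^*$ exchanging the arcs:
\[
s^* = I_s, \qquad I_s^* = s.
\]
(The two formulas agree where the arcs meet, giving $0^* = 1$ and $1^* = 0$.)
The next lemma says that every Lipschitz involution contains an image of this
one.

\begin{lemma}
\label{lemma:chart}
Let $C$ be a convex subset of a Banach space $X$, let $T$ be a $k$-Lipschitz
involution of $C$, and let $x \in C$. There is an affine map
$\Phi \from L^1[0,1] \to X$ such that:
\begin{enumerate}
\item[\textup{(i)}] $\Phi(0) = x$ and $\Phi(\Omega) \subseteq C$;
\item[\textup{(ii)}] $T\Phi(f) = \Phi(f^*)$ for all $f \in \Omega$;
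\item[\textup{(iii)}] $\|\Phi(f) - \Phi(g)\| \leq kD(x)\|f-g\|_1$ for all
  $f,g \in L^1[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s \in [0,1]$, put
\[
z_s = (1-s)x + sTx \in C, \qquad c(s) = Tz_s.
\]
The curve $c$ is $kD(x)$-Lipschitz, with $c(0) = Tx$ and $c(1) = T^2x = x$.
Take the map $\Lambda$ of Proposition~\ref{propn:univ} and define
$\Phi(f) = x + \Lambda(f)$. Then (iii) holds, and
\[
\Phi(I_s) = Tz_s.
\]
Also $\Lambda(1) = \Lambda(I_0) = Tx - x$, so that
\[
\Phi(s) = z_s.
\]
These two equations give (i). They also give (ii), since $T(Tz_s) = z_s$.
\end{proof}

Now take $f_1,\ldots,f_n \in \Omega$ and weights $w_1,\ldots,w_n \geq 0$
summing to $1$. Define the \demph{centre} $g$ and \demph{cost} $\kappa$ of
this weighted family by
\begin{equation}
\label{eq:cost}
g = \sum_{i=1}^n w_if_i^*, \qquad
\kappa = \sum_{i=1}^n w_i\|g - f_i\|_1.
\end{equation}
Note that $g$ is the average of the functions $f_i^*$, whereas $\kappa$
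measures its distance from the functions $f_i$.

\begin{propn}[Two-step estimate]
\label{propn:two-step}
Let $\kappa$ be the cost of some weighted family in $\Omega$. Let $T$ be a
$k$-Lipschitz involution of a convex subset $C$ of a Banach space. Then for
each $x \in C$, there is some $y \in C$ such that
\[
D(y) \leq \kappa k^2D(x), \qquad \|y - x\| \leq kD(x).
\]
\end{propn}

\begin{proof}
Take $\Phi$ as in Lemma~\ref{lemma:chart}, and put $u_i = \Phi(f_i) \in C$
and $y = \Phi(g)$. Since $\Phi$ is affine,
\[
y = \sum_i w_i\Phi(f_i^*) = \sum_i w_iTu_i.
\]
In particular, $y \in C$. Moreover,
\begin{align}
\|Ty - y\|
&\leq \sum_i w_i\|Ty - Tu_i\|
\label{eq:step-convex}\\
&\leq k\sum_i w_i\|\Phi(g) - \Phi(f_i)\|
\label{eq:step-T}\\
&\leq k^2D(x)\sum_i w_i\|g - f_i\|_1,
\label{eq:step-Phi}
\end{align}
by the triangle inequality in~\eqref{eq:step-convex}, the Lipschitz property
of $T$ in~\eqref{eq:step-T}, and Lemma~\ref{lemma:chart}(iii)
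in~\eqref{eq:step-Phi}. This is the first inequality. For the second,
$0 \leq g \leq 1$, so $\|y - x\| = \|\Phi(g) - \Phi(0)\| \leq kD(x)$.
\end{proof}

\begin{example}
\label{eg:midpoint}
Give weight $1/2$ to each of the functions $1/2$ and $I_{1/2}$. The centre
takes the value $1/4$ on the left half of $[0,1]$ and $3/4$ on the right, and
the cost is $1/4$. The point $y$ is the midpoint of $z_{1/2}$ and $Tz_{1/2}$,
and Proposition~\ref{propn:two-step} gives the same estimate as two
applications of~\eqref{eq:goebel}.
\end{example}

To pass the constant $2$, then, we need only find a family of cost less than
$1/4$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccccc}
\hline
Function & Weight & $(0,\frac{8}{22})$ & $(\frac{8}{22},\frac{11}{22})$ &
$(\frac{11}{22},\frac{14}{22})$ & $(\frac{14}{22},1)$ & Distance from $g$\\
\hline
$f_1$ & 3  & 8  & 8  & 8  & 8  & 114\\
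$f_2$ & 6  & 11 & 11 & 11 & 11 & 114\\
$f_3$ & 3  & 14 & 14 & 14 & 14 & 114\\
$f_4$ & 10 & 0  & 0  & 22 & 22 & 128\\
\hline
$g$   &    & 5  & 8  & 14 & 17 & \\
\hline
\end{tabular}
\caption{The weighted family of Lemma~\ref{lemma:family} and its centre.
Weights and function values are in units of $1/22$, and $L^1$ distances in
units of $1/22^2$.}
\label{table:family}
\end{table}

\begin{lemma}
\label{lemma:family}
The family
\[
f_1 = \tfrac{8}{22}, \quad f_2 = \tfrac{11}{22}, \quad
f_3 = \tfrac{14}{22}, \quad f_4 = I_{1/2},
\]
with weights
$(w_1,w_2,w_3,w_4) =
\bigl(\tfrac{3}{22},\tfrac{6}{22},\tfrac{3}{22},\tfrac{10}{22}\bigr)$,
has cost $331/1331$.
\end{lemma}

\begin{proof}
The centre is
\[
g = \tfrac{3}{22}I_{8/22} + \tfrac{6}{22}I_{11/22} + \tfrac{3}{22}I_{14/22}
+ \tfrac{5}{22}.
\]
Its values on four consecutive intervals, of lengths $8/22$, $3/22$, $3/22$
and $8/22$, are shown in Table~\ref{table:family}. From these,
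\begin{align*}
22^2\|g - f_1\|_1 &= 8\cdot3 + 3\cdot0 + 3\cdot6 + 8\cdot9 = 114,\\
22^2\|g - f_2\|_1 &= 8\cdot6 + 3\cdot3 + 3\cdot3 + 8\cdot6 = 114,\\
22^2\|g - f_3\|_1 &= 8\cdot9 + 3\cdot6 + 3\cdot0 + 8\cdot3 = 114,\\
22^2\|g - f_4\|_1 &= 8\cdot5 + 3\cdot8 + 3\cdot8 + 8\cdot5 = 128.
\end{align*}
Hence the cost is
\[
\frac{12\cdot114 + 10\cdot128}{22^3} = \frac{2648}{10648} = \frac{331}{1331}.
\qedhere
\]
\end{proof}

\begin{thm}[Fixed points beyond the constant two]
\label{thm:main}
Let $C$ be a nonempty closed convex subset of a Banach space, and let $T$ be
a $k$-Lipschitz involution of $C$ with $k^2 < 1331/331$. Then $T$ has a fixed
point.
\end{thm}

\begin{proof}
By Proposition~\ref{propn:two-step} and Lemma~\ref{lemma:family}, the
hypothesis of Lemma~\ref{lemma:descent} holds with $q = 331k^2/1331 < 1$ and
$B = k$.
\end{proof}

Since $2.005^2 = 4.020025$ and $1331/331 > 4.021$, this proves Theorem~A. The
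fixed point is obtained by iterating the explicit map
\begin{equation}
\label{eq:iteration}
x \mapsto y = \tfrac{1}{22}
\bigl(3\,Tz_{8/22} + 6\,Tz_{1/2} + 3\,Tz_{14/22} + 10\,z_{1/2}\bigr),
\end{equation}
where $z_s = (1-s)x + sTx$.

\begin{remark}
Here is where the numbers come from. Let $0 < p < 1$ and $0 \leq t \leq p/4$.
Give the constants $\hlf - t$, $\hlf$, $\hlf + t$ weights $p/4$, $p/2$,
$p/4$, and give $I_{1/2}$ weight $1-p$. The centre $g$ is then at most
$\hlf - p/4$ on the left half of the interval and at least $\hlf + p/4$ on
the right half. So all three constants are medians of $g$, and they are all
at the same distance $p(1-t)/2$ from it. The distance from $g$ to $I_{1/2}$
is $\hlf - p(1-t)/2$. The cost is therefore
\[
\tfrac14 + \bigl(p - \hlf\bigr)^2 - pt\bigl(p - \hlf\bigr).
\]
Example~\ref{eg:midpoint} is the case $p = 1/2$, $t = 0$. Changing $p$ alone
increases the cost, and changing $t$ alone has no effect. But for $t > 0$ and
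$p$ slightly greater than $1/2$, the cross term wins.
Lemma~\ref{lemma:family} is the case $p = 6/11$, $t = p/4$.
\end{remark}

Theorem~\ref{thm:main} limits how closely a convex set can resemble a sphere.

\begin{cor}
\label{cor:sphere}
Let $h$ be a bi-Lipschitz bijection from a closed convex subset of a Banach
space to the unit sphere of a nonzero normed space. Then
$\Lip(h)\Lip(h^{-1}) > 2.005$.
\end{cor}

\begin{proof}
The map $x \mapsto h^{-1}(-h(x))$ is an involution with no fixed point, and
its Lipschitz constant is at most $\Lip(h)\Lip(h^{-1})$.
\end{proof}

We finish this section by relaxing the equation $T^2x = x$. For
$0 \leq a < 2$, a map $T \from C \to C$ is \demph{$(a,2)$-rotative} if
$\|T^2u - u\| \leq aD(u)$ for all $u \in C$. The constant $\gamma_2(a)$ is
defined in the same way as $\gamma$, with $(a,2)$-rotative maps in place of
involutions. For every $a > 0$, the lower bound on $\gamma_2(a)$ given by
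Goebel and Koter \cite{GKo} is less than $2$.

\begin{propn}[Rotative maps]
\label{propn:rotative}
Let $C$ be a nonempty closed convex subset of a Banach space, and let
$T \from C \to C$ be $k$-Lipschitz and $(a,2)$-rotative. If
\begin{equation}
\label{eq:rotative}
\tfrac{331}{1331}k^2 + \tfrac{58}{121}ka + \tfrac{5}{22}a^2 < 1,
\end{equation}
then $T$ has a fixed point. In particular, $\gamma_2(a) > 2$ whenever
$0 \leq a \leq 1/200$.
\end{propn}

\begin{proof}
Let $x \in C$. Define $z_s$, $c$ and $\Lambda$ as in the proof of
Lemma~\ref{lemma:chart}. We still have $\|\Lambda\| \leq kD(x)$, but now
$c(1) = T^2x$ may differ from $x$. Put $e = x - T^2x$, so that
$\|e\| \leq aD(x)$. Then
\begin{equation}
\label{eq:rot-chart}
Tz_s = T^2x + \Lambda(I_s), \qquad z_s = T^2x + \Lambda(s) + (1-s)e.
\end{equation}
Write $z = z_{1/2}$. By~\eqref{eq:rot-chart},
$Tz - z = \Lambda(I_{1/2} - \hlf) - \hlf e$, and so
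\begin{equation}
\label{eq:rot-mid}
D(z) \leq \hlf(k+a)D(x).
\end{equation}

Take $f_i$, $w_i$ and $g$ from Lemma~\ref{lemma:family}. Put
\[
u_1 = z_{8/22}, \quad u_2 = z, \quad u_3 = z_{14/22}, \quad u_4 = Tz,
\]
and define $y \in C$ by~\eqref{eq:iteration}. By~\eqref{eq:rot-chart},
$y = T^2x + \Lambda(g) + \tfrac{5}{22}e$. It follows that
$\|y - x\| \leq (k+a)D(x)$, and that
\[
y - u_i = \Lambda(g - f_i) + \lambda_ie,
\qquad
(\lambda_1,\lambda_2,\lambda_3,\lambda_4) = \tfrac{1}{22}(-9,-6,-3,5).
\]
Since $\sum_i w_i|\lambda_i| = (27+36+9+50)/22^2 = 61/242$, we obtain
\begin{equation}
\label{eq:rot-spread}
\sum_i w_i\|y - u_i\|
\leq \bigl(\tfrac{331}{1331}k + \tfrac{61}{242}a\bigr)D(x).
\end{equation}
On the other hand, $y = \sum_i w_iTu_i + w_4(z - T^2z)$, and
$\|z - T^2z\| \leq aD(z)$. Hence
\[
D(y) \leq k\sum_i w_i\|y - u_i\| + \tfrac{5}{11}aD(z).
\]
Substituting~\eqref{eq:rot-mid} and~\eqref{eq:rot-spread} gives
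$D(y) \leq qD(x)$, where $q$ is the left-hand side of~\eqref{eq:rotative}. So
Lemma~\ref{lemma:descent} applies.

Finally, for $k = 2$ and $a \leq 1/200$, the first term
of~\eqref{eq:rotative} is less than $0.995$ and the other two sum to less
than $0.005$. By continuity, \eqref{eq:rotative} then holds for some $k > 2$.
\end{proof}

\section{Involutions of hyperconvex spaces and lattices}
\label{sec:lattices}

The proof of Theorem~\ref{thm:main} forms only convex combinations of points
already constructed, since nothing else is available in an arbitrary convex
set. In a lattice of functions, we can also move by different amounts at
different points of the domain. We use this freedom to prove Theorem~B,
beginning with the sup norm.

Let $K$ be a compact Hausdorff space. Call a subset $C$ of $C(K)$
\demph{full} if it contains every $w \in C(K)$ such that
$u \wedge v \leq w \leq u \vee v$ for some $u,v \in C$. Full sets are convex.
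Closed balls and closed ideals of $C(K)$ are full, as is any intersection of
full sets. A \demph{nonexpansive retract} of $C$ is a subset $M$ for which
there is a $1$-Lipschitz map $r \from C \to M$ fixing every point of $M$.

\begin{thm}[The constant three]
\label{thm:sup}
Let $M$ be a nonexpansive retract of a nonempty closed full subset $C$ of
$C(K)$. If $k<3$, then every $k$-Lipschitz involution of $M$ has a fixed
point.
\end{thm}

\begin{proof}
Let $T$ be such an involution and $r \from C \to M$ a nonexpansive
retraction. The set $M$ consists of the fixed points of $r$, so it is closed
and therefore complete. Choose $\ell$ with $\max\{1,k\} < \ell < 3$. We
verify the hypothesis of Lemma~\ref{lemma:descent} with $q = (\ell-1)/2$ and
$B = 1/2$.

Let $x \in M$. We may assume that $\rho = D(x)/2$ is positive. Put
\[
m = \hlf(x + Tx) \in C, \qquad h = \hlf|Tx - x|,
\]
so that $0 \leq h \leq \rho$ pointwise. Every $w \in C(K)$ satisfies the
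pointwise identity
\begin{equation}
\label{eq:sup-identity}
\max\bigl\{|w - x|,\,|w - Tx|\bigr\} = |w - m| + h.
\end{equation}
So the set $H$ of points of $C$ within distance $\rho$ of both $x$ and $Tx$
is
\[
H = \{w \in C : |w - m| \leq \rho - h\}.
\]
It is closed, and it contains $m$.

Let $w \in H$. Since $r$ fixes $x$ and $Tx$, the point $rw$ is within $\rho$
of both. Since $T$ exchanges $x$ and $Tx$, the point $Trw$ is within
$k\rho \leq \ell\rho$ of both. By~\eqref{eq:sup-identity},
\begin{equation}
\label{eq:sup-image}
|Trw - m| \leq \ell\rho - h.
\end{equation}
Now define
\[
\theta = \frac{\rho - h}{\ell\rho - h} \in C(K),
\qquad
F(w) = m + \theta\cdot(Trw - m).
\]
The denominator is at least $(\ell - 1)\rho > 0$, and
$0 \leq \theta \leq 1/\ell$. The function $F(w)$ lies pointwise between $m$
and $Trw$, so it belongs to $C$ by fullness. It then belongs to $H$,
by~\eqref{eq:sup-image}. Thus, $F$ is a self-map of $H$ with Lipschitz
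constant at most $k/\ell < 1$, and it has a fixed point $w$.

Put $y = rw$. Then $\|y - x\| \leq \rho$. The equation $w = F(w)$
and~\eqref{eq:sup-image} give
\[
|Ty - w| = (1-\theta)\,|Ty - m|
\leq (1-\theta)(\ell\rho - h) = (\ell - 1)\rho.
\]
Since $r$ fixes $Ty$, we conclude that
\[
D(y) = \|rTy - rw\| \leq \|Ty - w\| \leq \tfrac{\ell-1}{2}D(x),
\]
as required.
\end{proof}

A nonempty metric space is \demph{hyperconvex} if every family of closed
balls $B(x_i,r_i)$ satisfying $d(x_i,x_j) \leq r_i + r_j$ for all $i$ and $j$
has a common point. Aronszajn and Panitchpakdi proved that a hyperconvex
space is a nonexpansive retract of every metric space containing it
\cite{AP}.

\begin{cor}
\label{cor:hyperconvex}
Let $M$ be a hyperconvex metric space, or $C(K)$, or $c_0$, or a closed ball
in $C(K)$ or $c_0$. If $k<3$, then every $k$-Lipschitz involution of $M$ has
a fixed point.
\end{cor}

\begin{proof}
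Every metric space embeds isometrically in $\ell^\infty(\Gamma)$ for some set
$\Gamma$, and $\ell^\infty(\Gamma)$ is the space of continuous functions on
the Stone--\v{C}ech compactification of $\Gamma$. So Theorem~\ref{thm:sup}
applies to hyperconvex spaces, with $C = \ell^\infty(\Gamma)$. In the other
cases, $M$ is itself a closed full set, once $c_0$ is regarded as a closed
ideal of $C(\mathbb{N} \cup \{\infty\})$.
\end{proof}

This is Theorem~B(i). In $L^1$, the role of $H$ is played by the order
interval between $x$ and $Tx$.

\begin{thm}[The constant $1+\sqrt{2}$]
\label{thm:L1}
Let $\mu$ be a measure, and let $C$ be a nonempty closed convex subset of
$L^1(\mu)$ that is closed under $\wedge$ and $\vee$. If $k < 1+\sqrt{2}$,
then every $k$-Lipschitz involution of $C$ has a fixed point.
\end{thm}

\begin{proof}
Let $T$ be such an involution, and choose $\ell$ with
$\max\{1,k\} < \ell < 1+\sqrt{2}$. Then $q = (\ell - 1/\ell)/2$ lies in
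$(0,1)$. We verify the hypothesis of Lemma~\ref{lemma:descent} with this $q$
and $B = 1$.

Let $x \in C$. Put $m = \hlf(x + Tx)$ and
\[
H = \{w \in C : x \wedge Tx \leq w \leq x \vee Tx\},
\]
which is a closed convex set containing $m$. Define $\pi \from C \to H$ by
\[
\pi(u) = \bigl(u \vee (x \wedge Tx)\bigr) \wedge (x \vee Tx).
\]
Pointwise, $\pi$ is the nearest point map onto an interval. Hence $\pi$ is
$1$-Lipschitz, and every $u \in C$ satisfies
\begin{align}
\|\pi(u) - m\| &\leq \hlf D(x),
\label{eq:L1-inside}\\
\|u - x\| + \|u - Tx\| &= D(x) + 2\|u - \pi(u)\|,
\label{eq:L1-identity}
\end{align}
by integrating the corresponding statements about real numbers.

The map $w \mapsto m + (\pi(Tw) - m)/\ell$ takes $H$ into itself and has
Lipschitz constant at most $k/\ell < 1$. Let $y \in H$ be its fixed point.
By~\eqref{eq:L1-inside},
\begin{equation}
\label{eq:L1-first}
\|\pi(Ty) - y\| = \bigl(1 - \tfrac{1}{\ell}\bigr)\|\pi(Ty) - m\|
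\leq \hlf\bigl(1 - \tfrac{1}{\ell}\bigr)D(x).
\end{equation}
Since $\pi(y) = y$, equation~\eqref{eq:L1-identity} gives
$\|y - x\| + \|y - Tx\| = D(x)$. In particular, $\|y - x\| \leq D(x)$.
Applying $T$ gives $\|Ty - Tx\| + \|Ty - x\| \leq \ell D(x)$, and so,
by~\eqref{eq:L1-identity} again,
\begin{equation}
\label{eq:L1-second}
\|Ty - \pi(Ty)\| \leq \hlf(\ell - 1)D(x).
\end{equation}
Adding~\eqref{eq:L1-first} and~\eqref{eq:L1-second} gives $D(y) \leq qD(x)$.
\end{proof}

This is Theorem~B(ii). It applies, for example, to the whole of $L^1[0,1]$ or
$\ell^1$, to their positive cones, and to their order intervals.

\end{document}
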